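\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\drel}{\operatorname{\Delta-Rel}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Reflection and class induction via Skolem sequences]{A short proof that set-theoretic reflection is equivalent to induction over well-founded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of A.~Freund, reflection for first order formulas with real parameters is equivalent to induction over $\Delta(\mathbb R)$-definable well-founded classes, over primitive recursive set theory with dependent choice. We give a short proof, in which infinitary proof search is replaced by finite sequences of witnesses for a prenex normal form. A supplementary argument shows that dependent choice can be omitted.
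\end{abstract}

\maketitle

\section{Introduction}

Reflection says that a statement which is true in the universe of sets is true in some transitive set. Induction over well-founded classes says that a relation which is well-founded with respect to sets is well-founded with respect to definable classes. A.~Freund~\cite{freund} has shown that suitable versions of these principles are equivalent. The aim of this note is to give a simpler proof of his theorem.

The reflection principle in question is the schema
\begin{equation*}
\forall_{r\subseteq\omega}(\psi(r)\to\exists_N(\text{``$N$ is transitive''}\land r\in N\land\psi(r)^N)),
\end{equation*}
where $\psi(x)$ is any formula in the language of $\in$ and $=$ with no other free variables, and the superscript denotes relativization. It makes no difference whether $r\in N$ is demanded, as one can add the conjunct $\exists_y\,y=x$ to~$\psi(x)$.

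As in~\cite{freund}, the base theory is primitive recursive set theory with infinity~\cite{jensen-karp,rathjen}. Apart from extensionality, regularity and infinity, its axioms are the defining equations of the primitive recursive set functions (with parameter~$\omega$). We use the following standard facts about this theory (see also~\cite[Chapter~1]{freund-thesis}).
\begin{itemize}
\item Separation, $\in$-induction and induction over $\omega$ are available for primitive recursive relations, which include the $\Delta_0$-relations. The restriction of a primitive recursive function to a set is a set.
\item Each primitive recursive relation is defined by a $\Sigma$-formula and by a $\Pi$-formula. Here a formula in negation normal form is $\Sigma$ (respectively~$\Pi$) if all its universal (respectively existential) quantifiers are bounded. A $\Sigma$-formula that holds in a transitive set is true.
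\item If $(M,\in)$ satisfies extensionality, the Mostowski collapse, which is given by the primitive recursion $c(x)=\{c(y)\,|\,y\in x\cap M\}$, maps $M$ isomorphically onto a transitive set. It fixes all elements of any transitive subset of~$M$.
\end{itemize}
The axiom of dependent choice ($\mathbf{DC}$) asserts that a relation $R$ on a non-empty \emph{set}~$w$ with $\forall_{x\in w}\exists_{y\in w}\,xRy$ admits a sequence $(x_n)_{n\in\omega}$ in $w$ with $x_nRx_{n+1}$ for all~$n$.

To state the induction principle, take a $\Sigma$-formula $\theta_\Sigma(x,y,r)$ and a $\Pi$-formula $\theta_\Pi(x,y,r)$. We write $x\in X^r$ for $\theta_\Sigma(x,x,r)$ and $x<_X^ry$ for $\theta_\Sigma(x,y,r)\land x\neq y$. Let $\drel[X^r]$ assert, for all $x$ and $y$, that $\theta_\Sigma(x,y,r)$ is equivalent to $\theta_\Pi(x,y,r)$ and implies $x,y\in X^r$. For an arbitrary formula $\varphi(x,\vec z)$ we put
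\begin{align*}
\wf[X^r]&:\equiv\forall_w(w\neq\emptyset\to\exists_{x\in w}\forall_{y\in w}\neg\,y<_X^rx),\\
\ind[X^r,\varphi]&:\equiv\forall_{\vec z}(\forall_{x\in X^r}(\forall_{y<_X^rx}\varphi(y,\vec z)\to\varphi(x,\vec z))\to\forall_{x\in X^r}\varphi(x,\vec z)).
\end{align*}
Induction over $\Delta(\mathbb R)$-definable well-founded classes is the schema
\begin{equation*}
\forall_{r\subseteq\omega}(\drel[X^r]\land\wf[X^r]\to\ind[X^r,\varphi]).
\end{equation*}
One direction of the equivalence takes only a few lines. The argument is that of~\cite[Proposition~1.1]{freund}, arranged so that upward persistence suffices.

\begin{proposition}\label{prop:easy}
The reflection schema implies the induction schema.
\end{proposition}
\begin{proof}
Suppose that $\drel[X^r]$ holds and $\ind[X^r,\varphi]$ fails. If we write $\chi(x)$ for $x\in X^r\land\neg\varphi(x,\vec z)$, then the formula
\begin{equation*}
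\exists_{\vec z}\,(\exists_x\,\chi(x)\land\forall_x(\chi(x)\to\exists_y(\chi(y)\land y<_X^rx)))
\end{equation*}
is true. By reflection it holds in a transitive set $N\ni r$. Fix witnesses $\vec z\in N$ and use $\Delta_0$-separation to form $w:=\{x\in N\,|\,\chi(x)^N\}$. This set is non-empty, and each $x\in w$ admits a $y\in w$ with $(y<_X^rx)^N$. Since $y<_X^rx$ is a $\Sigma$-formula, it holds in the universe as well. So $w$ refutes $\wf[X^r]$.
\end{proof}

For the converse we start with a true formula $\psi(r)$ in prenex form, and we list witnesses for its existential quantifiers one at a time. A finite list will be called correct if it satisfies the formulas that its entries are meant to witness. Correct lists can always be prolonged. However, they form a class of high logical complexity, to which $\mathbf{DC}$ does not apply. We therefore pass to the larger class of lists that satisfy the \emph{quantifier-free} requirements. This class is $\Delta$-definable, and the induction schema shows that it is ill-founded. Now $\mathbf{DC}$ does yield an infinite list. Its initial segments need not be correct, but the quantifier-free requirements are enough to make its range a model of~$\psi(r)$.

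Let us relate this to earlier work. Freund's theorem is a set-theoretic counterpart of H.~Friedman's equivalence between bar induction and $\omega$-model reflection~\cite{friedman} (see also~\cite[Section~VIII.5]{simpson} and~\cite{jaeger-strahm}). We keep the overall plan of~\cite{freund}: induction is applied to a class of finite sequences, and an infinite sequence yields a countable model, which is then collapsed. In~\cite{freund} the plan is carried out with Sch\"utte's deduction chains. One defines a search tree labelled by sequents for each set~$M$, proves that the search is fair, glues these trees into a class-sized infinitary proof, and establishes the subformula property and soundness for that proof. All these steps are replaced here by Definition~\ref{def:skolem}, Proposition~\ref{prop:model} and Lemma~\ref{lem:extend}. In particular, we need neither a proof calculus nor formalized syntax and satisfaction. The tool that we use instead is classical: numbering the witnesses for a prenex formula goes back to T.~Skolem~\cite{skolem}, and finite approximations to a well-founded model are familiar from the absoluteness theorems of J.~Shoenfield~\cite{shoenfield} and A.~L\'evy~\cite{levy} (see also~\cite{barwise-fisher,jensen-karp}).

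Our proof of Freund's theorem is complete with Theorem~\ref{thm:main}. Afterwards we show that the same construction gives a refinement: the equivalence holds without $\mathbf{DC}$. We have not seen this stated before. It should be contrasted with the stronger reflection principle which demands that a formula be absolute for all parameters from~$N$. Over $\mathbf{ZFC}$ without power set, that principle is equivalent to dependent choice for classes and is unprovable, by work of S.-D.~Friedman, V.~Gitman and V.~Kanovei~\cite{fgk}.

\section{Transitive models via Skolem sequences}

Fix a formula $\psi(x)$ and a real $r\subseteq\omega$, and let $\ext$ be the axiom of extensionality. By pure logic, $\psi(x)\land\ext$ is equivalent to a prenex formula
\begin{equation*}
\psi_0(x)\equiv\forall_{u_1}\exists_{v_1}\dots\forall_{u_k}\exists_{v_k}\,\psi_k(x,u_1,v_1,\dots,u_k,v_k)
\end{equation*}
with $k\geq1$, where $\psi_k$ has no quantifiers, not even bounded ones. Dummy quantifiers may be inserted to achieve the alternation. Let $\psi_i(x,u_1,v_1,\dots,u_i,v_i)$ result from $\psi_0$ by deleting the first $i$ pairs of quantifiers, so that
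\begin{equation*}
\psi_{i-1}\equiv\forall_{u_i}\exists_{v_i}\,\psi_i\qquad\text{for }1\leq i\leq k.
\end{equation*}
Note that $k$ is a fixed number of the metatheory.

Using the primes $2=p_1<p_2<\dots$, we code a non-empty tuple $s=\langle n_1,\dots,n_i\rangle$ of natural numbers by
\begin{equation*}
\#s:=p_1^{n_1+1}\cdots p_i^{n_i+1}.
\end{equation*}
This number is even and positive, and it determines~$s$. It exceeds the entries of $s$ and the codes of its non-empty proper initial segments. For a function $f$ that is defined on $\{0,\dots,\#s\}$, we write $f[s]$ for the list
\begin{equation*}
f(n_1),\ f(\#\langle n_1\rangle),\ f(n_2),\ f(\#\langle n_1,n_2\rangle),\ \dots,\ f(n_i),\ f(\#\langle n_1,\dots,n_i\rangle).
\end{equation*}
For the empty tuple $s$, the list $f[s]$ is empty. The idea is that position $\#s$ holds the witness for $v_i$ when $u_1,\dots,u_i$ have the values $f(n_1),\dots,f(n_i)$.

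\begin{definition}\label{def:skolem}
Let $f$ be a function whose domain is $\omega$ or a natural number. For $1\leq i\leq k$ we consider the following conditions:
\begin{itemize}[leftmargin=3em]
\item[(a)] $f(0)=r$ and $f(2j+1)=j$, whenever these arguments lie in the domain,
\item[(b$_i$)] $\psi_i(r,f[s])$ holds for every $s\in\omega^i$ such that $\#s$ lies in the domain.
\end{itemize}
We call $f$ a \emph{Skolem sequence} if it satisfies (a) and~(b$_k$). We call it \emph{correct} if it satisfies (a) and all of (b$_1$), \dots, (b$_k$). The class of finite Skolem sequences is denoted by~$S^r$.
\end{definition}

Correctness is expressed by a single first order formula, since $k$ is fixed. Since $\psi_k$ is quantifier-free, the relation $\sigma\in S^r$ is even primitive recursive in $\sigma$ and~$r$.

\begin{proposition}\label{prop:model}
If there is a Skolem sequence $f$ with domain~$\omega$, then we have $\psi(r)^N$ for some transitive set $N\ni r$.
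\end{proposition}
\begin{proof}
Let $M$ be the range of~$f$. For $i=k,\dots,0$ in turn, we show that $\psi_i(r,f[s])^M$ holds for all $s\in\omega^i$. For $i=k$ this is~(b$_k$), as $\psi_k$ has no quantifiers. To pass from $i$ to $i-1$, consider $s\in\omega^{i-1}$. Any value $u_i\in M$ has the form $f(n)$, and by the claim for $i$ we can take $v_i:=f(\#(s^\frown n))\in M$ as a witness.

For $i=0$ we learn that $(M,\in)$ satisfies $\psi_0(r)$, and hence $\psi(r)$ and $\ext$. By~(a), the transitive set $\omega\cup\{r\}$ is contained in~$M$. So the Mostowski collapse is an isomorphism from $M$ onto a transitive set $N$, and it fixes~$r$. This yields $r\in N$ and~$\psi(r)^N$.
\end{proof}

\section{Correct sequences and class induction}

The assumption that $\psi(r)$ is true enters through the following observation.

\begin{lemma}\label{lem:extend}
If $\psi(r)$ holds, every correct finite sequence $\sigma$ has a correct extension of the form $\sigma^\frown a$.
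\end{lemma}
\begin{proof}
Let $m$ be the length of~$\sigma$. Passing to $\sigma^\frown a$ preserves the old requirements and adds at most one new requirement. If $m$ is zero or odd, we take the value $a$ that is prescribed by~(a). Next, assume $m=\#(s^\frown n)$ with $s\in\omega^{i-1}$ and $1\leq i\leq k$. Then
\begin{equation*}
\psi_{i-1}(r,\sigma[s])\equiv\forall_{u_i}\exists_{v_i}\,\psi_i(r,\sigma[s],u_i,v_i)
\end{equation*}
is true. For $i=1$ this follows from $\psi(r)$ and extensionality, and for $i>1$ it follows from~(b$_{i-1}$) and $\#s<m$. Due to $n<m$ we can put $u_i:=\sigma(n)$. Any witness $a$ for $v_i$ meets the new instance of~(b$_i$). For all other $m$ there is no new requirement, and we take $a:=\emptyset$.
\end{proof}

We can now derive the main result of~\cite{freund}.

\begin{theorem}[Freund]\label{thm:main}
Over primitive recursive set theory with $\mathbf{DC}$, the following schemata are equivalent:
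\begin{enumerate}[label=(\arabic*)]
\item reflection for first order formulas with real parameters,
\item induction over $\Delta(\mathbb R)$-definable well-founded classes.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:easy}, it remains to derive~(1) from~(2). Suppose that $\psi(r)$ holds. We order $S^r$ so that proper extensions are smaller. The relation ``$\sigma,\tau\in S^r$ and $\sigma\supseteq\tau$'' is primitive recursive, so that we have $\drel[S^r]$ for suitable defining formulas.

Induction over $S^r$ fails for the formula ``$\sigma$ is not correct''. Indeed, the induction step holds by the contrapositive of Lemma~\ref{lem:extend}, while the conclusion is false because the empty sequence is correct. By~(2) it follows that $\wf[S^r]$ fails. So there is a non-empty set $w\subseteq S^r$ in which every sequence has a proper extension.

By $\mathbf{DC}$ we get a chain $\sigma_0\subsetneq\sigma_1\subsetneq\dots$ in~$w$. Its union has domain~$\omega$. It is a Skolem sequence, since each instance of (a) or~(b$_k$) involves only finitely many values. Proposition~\ref{prop:model} now provides the transitive set that is required for~(1).
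\end{proof}

Two by-products can be read off. The model $N$ is countable. Also, both directions preserve the real parameter. Taking $r=\emptyset$, we recover Freund's remark that reflection for sentences corresponds to induction over classes that are $\Delta$-definable without parameters.

We conclude with the refinement that was promised in the introduction. The following proposition can replace the last paragraph of the previous proof, which is the only place where $\mathbf{DC}$ was used. The idea is taken from the arguments of Skolem and Shoenfield cited above. We do not choose the entries of a sequence, but only their ranks and atomic relations, and for these there is a least choice.

\begin{proposition}\label{prop:no-choice}
The following is provable in primitive recursive set theory alone: if $w\subseteq S^r$ is a non-empty set in which every sequence has a proper extension, then we have $\psi(r)^N$ for some transitive set $N\ni r$. Hence Theorem~\ref{thm:main} holds without~$\mathbf{DC}$.
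\end{proposition}
\begin{proof}
For a sequence $\sigma$ of length greater than~$n$, let $t_n(\sigma)$ be the pair that consists of the rank $\rk(\sigma(n))$ and a natural number which records the true statements $\sigma(l)\in\sigma(m)$ and $\sigma(l)=\sigma(m)$ with $l,m\leq n$. We compare such pairs lexicographically. Put $w_0:=w$. Among the sequences in $w_n$ of length greater than~$n$, let $w_{n+1}$ collect those for which $t_n$ is least. This is a primitive recursion. By induction on~$n$, the set $w_n$ is non-empty, consists of sequences of length at least~$n$, and contains all extensions in $w$ of its elements. For the step, note that these properties provide a sequence in $w_n$ of length greater than~$n$, and that $t_n(\sigma)$ depends only on the first $n+1$ entries of~$\sigma$.

The sets $w_n$ decrease, and all sequences in $w_n$ agree on $t_0,\dots,t_{n-1}$. We thus obtain relations $E$ and $\approx$ and a function $\rho$ on~$\omega$ such that
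\begin{equation}\label{eq:diagram}
l\mathrel Em\Leftrightarrow\sigma(l)\in\sigma(m),\qquad l\approx m\Leftrightarrow\sigma(l)=\sigma(m),\qquad\rho(m)=\rk(\sigma(m))
\end{equation}
hold whenever we have $l,m<n$ and $\sigma\in w_n$. In particular, $\approx$ is an equivalence relation that is compatible with~$E$, and $l\mathrel Em$ implies $\rho(l)<\rho(m)$. Let $\mathcal M$ be the quotient of $(\omega,E)$ by~$\approx$, and let $f(m)$ be the class of~$m$. For $s\in\omega^k$, we can apply~\eqref{eq:diagram} with $n>\#s$ to see that $\mathcal M$ satisfies $\psi_k(f(0),f[s])$. By the first paragraph of the proof of Proposition~\ref{prop:model}, it follows that $\mathcal M$ satisfies $\psi_0(f(0))$, and hence $\psi(f(0))$ and $\ext$.

The ranks allow us to collapse $\mathcal M$ in the base theory. By primitive recursion on ordinals, let $F(\alpha)$ consist of the pairs
\begin{equation*}
\Big\langle m,\ \Big\{y\ \Big|\ \langle l,y\rangle\in\bigcup\nolimits_{\beta<\alpha}F(\beta)\text{ for some }l\mathrel Em\Big\}\Big\rangle\qquad\text{with }\rho(m)=\alpha.
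\end{equation*}
Then $c:=\bigcup_{m\in\omega}F(\rho(m))$ is a function on $\omega$ with $c(m)=\{c(l)\,|\,l\mathrel Em\}$. Its range $N$ is transitive, and $l\approx m$ implies $c(l)=c(m)$. The converse holds by induction on~$\rho(l)$: given $c(l)=c(m)$, the induction hypothesis shows that $l$ and $m$ have the same $E$-predecessors, so that $\ext$ yields $l\approx m$. Thus $c$ induces an isomorphism between $\mathcal M$ and $(N,\in)$, and we get $\psi(c(0))^N$.

It remains to show $c(0)=r$. Let $m$ be zero or odd, and let $a\subseteq\omega$ be the value that (a) prescribes at~$m$. Assume $l\mathrel Em$. For all $\sigma\in w_n$ with $n>l,m$ we have $\sigma(l)\in a$. So $\sigma(l)$ is a natural number and coincides with its rank $j:=\rho(l)$. Taking $n>2j+1$ as well, we obtain $l\approx2j+1$. Conversely, \eqref{eq:diagram} gives $(2j+1)\mathrel Em$ for every $j\in a$. Together we have
\begin{equation*}
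c(m)=\{c(2j+1)\,|\,j\in a\}.
\end{equation*}
This yields $c(2j+1)=j$ by induction on~$j$, and then $c(0)=r$.
\end{proof}

\end{document}
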